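\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\HA{{\sf HA}}\def\PA{{\sf PA}}\def\MA{{\sf MA}}
\def\ect{{\sf ECT_0}}\def\MP{{\sf MP}}
\def\M{{\mathfrak M}}\def\K{{\bf K}}\def\LL{{\mathcal L}}\def\TT{{\sf T}}
\def\diag{{\sf Diag}}\def\pr{{\sf Pr}}\def\ext{{\sf EXT}}
\def\hit{{\sf Hit}}\def\miss{{\sf Miss}}\def\rf{{\sf Ref}}\def\esc{{\sf Esc}}
\def\rz{\mathrel{\bf r}}\def\dn{{\downarrow}}
\def\lm{\operatorname{lim}}
\def\gn#1{\ulcorner#1\urcorner}

\title{Realizability over negative formulas is decided by\\ finite trees of models of $\PA$}
\author{Claude}
\date{Autonomous unpublished manuscript}
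\begin{document}
\maketitle

\begin{abstract}
Markov's Arithmetic $\MA=\HA+\ect+\MP$ is the formal theory of Kleene's realizability. It has no finite Kripke models, and the nodes of its Kripke models need not satisfy $\PA$. We show that finite trees of models of $\PA$ nevertheless describe $\MA$ completely on propositional combinations of almost negative formulas. From a propositional formula $\phi$ we compute a finite set $B(\phi)$ of labelled trees with the following property. For all almost negative sentences $\vec\nu$ and every set $\Gamma$ of such sentences, $\MA+\Gamma$ proves $\phi(\vec\nu)$ iff no member of $B(\phi)$ occurs as a tree of models of $\PA+\Gamma$. We give three applications. The first is a classical criterion for forcing these sentences at any node of any Kripke model of $\MA$. The second solves the problem of propositional realizability for formulas in negated variables, the class that contains Rose's formula. On this class the usual notions of realizability agree with each other and with provability in $\MA$, and they are {\sf PSPACE}-complete. The third is that the $\Sigma_1$-provability logic of $\MA$ is decidable, as is its provability logic for almost negative substitutions.
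\end{abstract}

\section{Introduction}
Markov's Arithmetic $\MA$ extends Heyting Arithmetic $\HA$ by Extended Church's Thesis $\ect$ and Markov's principle $\MP$. It is consistent, but it becomes inconsistent under classical logic. So its Kripke models have no maximal nodes, and the usual finite trees of models of $\PA$ are never models of it. This paper is about three problems. The first is the general problem stated by Khaniki in \cite{kh}.

\begin{problem}\label{p1}
How is forcing at a node of a Kripke model of an arithmetical theory related to truth in classical structures?
\end{problem}

Van Dalen et al.\ \cite{van} proved that finite Kripke models of $\HA$ are locally $\PA$. Buss \cite{bu} axiomatized the sentences forced in all locally $\PA$ models, and Mojtahedi \cite{moj} expressed local truth by forcing in models of finite depth. Khaniki \cite{kh} used realizability to show that every model of the $\Pi_2$ consequences of $\PA$ is the root of a Kripke model of $\HA+\ect$. His second construction applies to $\MA$ and gives nodes that fail even $\Delta_1$ induction. This leaves the question of what classical data, if any, control forcing in such models.

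\begin{problem}\label{p2}
Which propositional formulas are realizable? Which have all their instances provable in $\MA$?
\end{problem}

Rose \cite{ro} showed in 1953 that the formula
\begin{equation}\label{rose}
((\neg\neg D\to D)\to\neg\neg D\lor\neg D)\to\neg\neg D\lor\neg D,\qquad D=\neg p\lor\neg q,
\end{equation}
is realizable, although intuitionistic logic does not prove it. Ceitin, Jankov, Varpakhovskii and Plisko found further examples. There are also several notions of a realizable formula, which differ in how the realizer may depend on the instance. See the survey \cite{pl}, and \cite{ov} for recent work. We know of no earlier description of the realizable formulas even when all variables are negated, as they are in \eqref{rose}.

\begin{problem}\label{p3}
What is the provability logic of $\MA$?
\end{problem}

For background on the provability logics of constructive theories see \cite{bv}. In the case of $\HA$, Ardeshir and Mojtahedi \cite{am} determined the logic for $\Sigma_1$ substitutions, and Mojtahedi \cite{moj2} later treated arbitrary ones. We know of no analogue of the theorem of \cite{am} for $\MA$.

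We solve all three problems for almost negative substitutions. Up to equivalence in $\MA$, these include all negated formulas, all $\Sigma_1$ formulas and all provability statements. We do not solve Problems \ref{p2} and \ref{p3} for unrestricted substitutions.

The main technical result is a normal form (Theorem \ref{nf}). In $\MA$, every propositional combination of almost negative formulas is equivalent to a computable conjunction of formulas $N_b$, where $b$ is a finite labelled tree. The formula $N_b$ says that some algorithm climbs $b$ and ends at a node with a false label. Then we show that $N_b$ is provable exactly when $b$ does not occur as a tree of models of $\PA$. This gives our main theorem (Theorem \ref{main}). Corollaries \ref{nodes} and \ref{neg} and Theorem \ref{pl} apply it to Problems \ref{p1}, \ref{p2} and \ref{p3} respectively.

Several ingredients have earlier sources. Parallel search and self-reference are the traditional tools for realizing propositional formulas \cite{pl}. The homomorphism preorder on labelled trees comes from the theory of hierarchies of partitions of Hertling and Selivanov (see \cite{se}). Our forcing on trees resembles inquisitive semantics \cite{cr}, with trees of valuations in place of sets of valuations. Trees of models of $\PA$ correspond to Japaridze's tolerant trees of theories \cite{ja}. Lemma \ref{carry} and the classical part of Section 4 are versions of his results, and we prove them directly in the form we need. The new points are the normal form and the resulting reduction of realizability to these classical notions.

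\section{Preliminaries}
\subsection{Arithmetical theories}
We use the conventions of \cite{kh}. The language $\LL$ has a symbol for each primitive recursive function, and $\LL(C)$ is its extension by a set $C$ of constants. We write $\vdash_i$ and $\vdash_c$ for intuitionistic and classical derivability, and $\M_k$ for the structure at a node $k$ of a Kripke model.

A $\Sigma_1$ formula has the form $\exists x\,\theta$ with $\theta$ atomic. Up to equivalence in $\HA$, this class contains the quantifier-free formulas and is closed under $\land$, $\lor$ and $\exists$. Its members are preserved under extensions of structures. A formula is \emph{almost negative} if it is built from atomic and $\Sigma_1$ formulas by $\land$, $\to$ and $\forall$. The theory $\MA$ consists of $\HA$ and the universal closures of
\begin{align*}
\ect:\quad&\forall x(\nu(x)\to\exists y\,\psi(x,y))\to\exists z\forall x\bigl(\nu(x)\to\{z\}(x)\dn\land\psi(x,\{z\}(x))\bigr),\\
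\MP:\quad&\forall x(\psi\lor\neg\psi)\land\neg\neg\exists x\,\psi\to\exists x\,\psi,
\end{align*}
where $\nu$ is almost negative.

We write $\pr_\TT$ for the usual $\Sigma_1$ provability predicate of $\TT$, and $\pr$ for $\pr_\PA$. The derivability conditions, provable $\Sigma_1$-completeness and L\"ob's theorem are used inside $\PA$ and with numerical parameters (see \cite{sm}).

\subsection{Realizability}
Let $x\rz\psi$ be Kleene's realizability. The following facts are standard (see Chapter 4 of \cite{tv}).

\begin{theorem}\label{real}
\begin{enumerate}
\item In $\HA$, the formula $x\rz\psi$ is equivalent to an almost negative one. Moreover $\MA\vdash_i\psi\leftrightarrow\exists x(x\rz\psi)$.
\item For each almost negative $\nu(\vec x)$ there is a number $a$ such that $\HA$ proves $(y\rz\nu)\to\nu$ and $\nu\to\{a\}(\vec x)\dn\land\{a\}(\vec x)\rz\nu$.
\item From an $\MA$-proof of a sentence $\psi$ one obtains, primitive recursively, a number $n$ and a $\PA$-proof of $\{n\}(0)\dn\land\{n\}(0)\rz\psi$. This transformation is verified in $\PA$.
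\end{enumerate}
\end{theorem}

\begin{lemma}\label{transfer}
Let $\Gamma$ be a set of almost negative $\LL(C)$ sentences and let $\nu$ be an almost negative $\LL(C)$ formula.
\begin{enumerate}
\item If $\PA+\Gamma\vdash_c\nu$, then $\MA+\Gamma\vdash_i\nu$.
\item If $\MA+\Gamma$ proves the sentence $\exists y\,\nu(y)$, then there are a number $n$ and constants $\vec c$ such that $\PA+\Gamma\vdash_c\{n\}(\vec c)\dn\land\nu(\{n\}(\vec c))$.
\end{enumerate}
When $\Gamma$ and $C$ are empty, both statements are provable in $\PA$.
\end{lemma}
\begin{proof}
For the first part use the G\"odel--Gentzen translation. By $\MP$, an almost negative formula is equivalent to its translation.

For the second part, replace the constants by variables. This gives $\MA\vdash_i\forall\vec x(\gamma\to\exists y\,\nu)$, where $\gamma$ is almost negative. Take the realizer from Theorem \ref{real}(3). Apply it to $\vec x$, and then to the realizer of $\gamma$ from Theorem \ref{real}(2). Let $n$ compute the first component of the result. The second component realizes $\nu$, so $\nu$ holds. Both arguments are primitive recursive transformations of proofs, and $\PA$ verifies them.
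\end{proof}

\subsection{Labelled trees}
All trees are finite and rooted, and the root is the least node. An \emph{$n$-tree} is a tree $b$ with a labelling $\ell:b\to\{0,1\}^n$. We write $b_t$ for the subtree with root $t$, and we identify $u\in\{0,1\}^n$ with the one-node tree labelled $u$. The tree $u\langle b,c\rangle$ is obtained by putting disjoint copies of $b$ and $c$ above a new root labelled $u$.

We write $c\sqsubseteq b$ if some map from $c$ to $b$ preserves $\le$ and the labels. The map need not be injective and need not preserve the root.

\begin{definition}
For propositional formulas in $p_1,\dots,p_n$, \emph{forcing by an $n$-tree} $b$ is defined as follows.
\begin{enumerate}
\item $b\Vdash p_i$ iff $\ell(t)_i=1$ for all $t\in b$, and $b\nVdash\bot$.
\item $b\Vdash\phi\land\psi$ iff $b$ forces both formulas, and $b\Vdash\phi\lor\psi$ iff $b$ forces one of them.
\item $b\Vdash\phi\to\psi$ iff every $c\sqsubseteq b$ that forces $\phi$ also forces $\psi$.
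\end{enumerate}
\end{definition}

This is a Kripke model whose nodes are whole trees, ordered by $\sqsupseteq$. In particular, if $b\Vdash\phi$ and $c\sqsubseteq b$, then $c\Vdash\phi$.

\begin{definition}
The finite set $B(\phi)$ of \emph{obstacles} to $\phi$ is given by
\begin{align*}
B(p_i)&=\{u\in\{0,1\}^n\mid u_i=0\},\qquad B(\bot)=\{0,1\}^n,\\
B(\phi\land\psi)&=B(\phi)\cup B(\psi),\\
B(\phi\lor\psi)&=\{u\langle b,c\rangle\mid u\in\{0,1\}^n,\ b\in B(\phi),\ c\in B(\psi)\},\\
B(\phi\to\psi)&=\{b\in B(\psi)\mid c\not\sqsubseteq b\text{ for all }c\in B(\phi)\}.
\end{align*}
\end{definition}

By induction, an obstacle to $\phi$ has at most $|\phi|$ nodes.

\begin{lemma}\label{obst}
$b\Vdash\phi$ iff there is no $c\in B(\phi)$ with $c\sqsubseteq b$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. The cases of variables, $\bot$ and $\land$ are clear. For $\lor$, note that $c$ and $d$ both map into $b$ iff $u\langle c,d\rangle\sqsubseteq b$ for some $u$. Indeed, one can take $u$ to be the label of the root of $b$.

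For $\to$, suppose that $b'\sqsubseteq b$ forces $\phi$ but not $\psi$. Take $d\in B(\psi)$ with $d\sqsubseteq b'$. Then $d\Vdash\phi$, so $d\in B(\phi\to\psi)$. Conversely, every $d\in B(\phi\to\psi)$ forces $\phi$ but not $\psi$.
\end{proof}

\begin{example}
Put $D=p_1\lor p_2$ in \eqref{rose}, and suppose that $b\nVdash\neg\neg D\lor\neg D$. Then $b$ has both the label $00$ and some other label. So there is a two-node chain $c\sqsubseteq b$ with exactly one label $00$. This chain forces $\neg\neg D\to D$, but not $\neg\neg D\lor\neg D$. Thus $b$ does not force the antecedent of \eqref{rose}. Hence every tree forces Rose's formula.

The Kreisel--Putnam formula $(p_1\to p_2\lor p_3)\to(p_1\to p_2)\lor(p_1\to p_3)$ is not forced by the tree $000\langle110,101\rangle$.
\end{example}

\section{Markov's Arithmetic and trees of models of $\PA$}
\subsection{The normal form}
Let $W_e$ be the $e$-th recursively enumerable set. We regard the nodes of each tree as numbers.

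\begin{definition}
The \emph{run} $e$ in a tree $b$ is the following primitive recursive sequence of nodes. It starts at the root. At step $s+1$ it moves to the first node strictly above its position that has entered $W_e$ within $s$ steps. If there is no such node, it stays. We write $\lm_b e=t$ for the almost negative formula saying that the run visits $t$ and visits no node strictly above $t$.
\end{definition}

$\PA$ proves that each run has exactly one limit. It also proves that the limit is the root or a member of $W_e$, and that no node strictly above the limit is in $W_e$.

Any algorithm that starts at the root and only moves upwards gives a run with the same limit: enumerate the nodes that the algorithm visits. The index of this run is primitive recursive in the parameters of the algorithm. We need two instances.
\begin{enumerate}
\item[(a)] A run can wait at the root for a computation, and then imitate the run that the computation returns. So there is a primitive recursive $d$ such that $\PA$ proves $\{z\}(\vec x)\dn\to\lm_b d(z,\vec x)=\lm_b\{z\}(\vec x)$.
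\item[(b)] Let $f:c\to b$ preserve $\le$. For a run $e$ in $c$, let $f_*e$ enumerate the images of the nodes visited by $e$. Then $\PA$ proves $\lm_b f_*e=f(\lm_c e)$.
\end{enumerate}
Facts of this kind are almost negative, so Lemma \ref{transfer}(1) lets us use them in $\MA$.

Fix almost negative formulas $\vec\nu=\nu_1,\dots,\nu_n$, possibly with free variables. For $u\in\{0,1\}^n$ put
$$\nu^u:=\bigwedge_{u_i=1}\nu_i\land\bigwedge_{u_i=0}\neg\nu_i.$$
Classically, exactly one $\nu^u$ holds.

\begin{definition}
For an $n$-tree $b$ define
\begin{align*}
\hit_b(e)&:=\bigwedge_{t\in b}\bigl(\lm_b e=t\to\nu^{\ell(t)}\bigr),& P_b&:=\exists e\,\hit_b(e),\\
\miss_b(e)&:=\neg\hit_b(e),& N_b&:=\exists e\,\miss_b(e).
\end{align*}
\end{definition}

The formulas $\hit_b$ and $\miss_b$ are almost negative. For a one-node tree $u$, the formula $N_u$ is equivalent to $\neg\nu^u$.

\begin{lemma}\label{key}
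For all $n$-trees $b$ and $c$, the following are provable in $\MA$:
\begin{enumerate}
\item $N_c\to N_b$, provided that $c\sqsubseteq b$.
\item $P_b\to N_c$, provided that $c\not\sqsubseteq b$.
\item $(P_b\to N_b)\to N_b$.
\item $N_b\lor N_c\leftrightarrow\bigwedge_{u\in\{0,1\}^n}N_{u\langle b,c\rangle}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $f$ witness $c\sqsubseteq b$. By (b), $\miss_c(e)$ implies $\miss_b(f_*e)$.

2. Given a run $e$ in $b$, we describe a run $e'$ in $c$. Write $x$ and $t$ for their current positions. We maintain the condition $c_t\not\sqsubseteq b_x$. It holds at the start, and it survives every move of $e$.

Suppose that $\ell(t)=\ell(x)$. Then $t$ has a child $t'$ with $c_{t'}\not\sqsubseteq b_x$. Otherwise we could map $c_t$ into $b_x$, by sending $t$ to $x$ and combining the maps for the children. In this situation $e'$ moves to the first such child.

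It follows that the limits of $e$ and $e'$ have different labels. So $\hit_b(e)$ implies $\miss_c(e')$.

3. Assume $P_b\to N_b$. Since $\hit_b$ is almost negative, $\ect$ gives $z$ with
$$\forall e\bigl(\hit_b(e)\to\{z\}(e)\dn\land\miss_b(\{z\}(e))\bigr).$$
By the recursion theorem there is a run $e$ that waits for $\{z\}(e)$ to converge and then imitates the run $\{z\}(e)$. Suppose $\hit_b(e)$. Then $\{z\}(e)$ converges and misses. It has the same limit as $e$, so $e$ misses, which is a contradiction. Hence $\miss_b(e)$.

4. From left to right, use part 1. For the converse, take for each $u$ a run $e_u$ that misses in $u\langle b,c\rangle$. Classically some $\nu^u$ holds, and then $e_u$ must leave the root. The implication from ``all $e_u$ miss'' to the $\Sigma_1$ formula ``some $e_u$ leaves the root'' is almost negative, so $\MA$ proves it.

We thus obtain $u$ and a step at which $e_u$ is not at the root, and we can decide whether it is then in $b$ or in $c$. Suppose it is in $b$. The nodes of $b$ visited by $e_u$ give a run in $b$ with the same limit, so $N_b$ holds. The other case gives $N_c$.
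\end{proof}

\begin{theorem}[Normal form]\label{nf}
For every propositional formula $\phi(p_1,\dots,p_n)$ and all almost negative $\vec\nu$,
$$\MA\vdash_i\phi(\vec\nu)\leftrightarrow\bigwedge_{b\in B(\phi)}N_b.$$
\end{theorem}
\begin{proof}
We use induction on $\phi$. For a variable or $\bot$, the claim reduces to a classical tautology between almost negative formulas, so Lemma \ref{transfer}(1) applies. The case of $\land$ is immediate. The case of $\lor$ follows from distributivity and Lemma \ref{key}(4).

Let $\phi=\psi\to\eta$ and put $X=\bigwedge_{c\in B(\psi)}N_c$. By the induction hypothesis, $\phi(\vec\nu)$ is equivalent to $\bigwedge_{b\in B(\eta)}(X\to N_b)$. Fix $b\in B(\eta)$.
\begin{itemize}
\item If $c\sqsubseteq b$ for some $c\in B(\psi)$, then $X\to N_b$ is provable by Lemma \ref{key}(1).
\item Otherwise $P_b\to X$ is provable by Lemma \ref{key}(2). Then $X\to N_b$ implies $P_b\to N_b$, which implies $N_b$ by Lemma \ref{key}(3). So $X\to N_b$ is equivalent to $N_b$.
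\end{itemize}
The trees in the second case are exactly the members of $B(\phi)$.
\end{proof}

\subsection{Trees of models}
We now take $\vec\nu$ to be almost negative $\LL(C)$ sentences.

\begin{definition}
A classical theory $\TT\supseteq\PA$ in $\LL(C)$ \emph{carries} the $n$-tree $b$, with respect to $\vec\nu$, if there are models $\M_t\models\TT+\nu^{\ell(t)}$, for $t\in b$, such that $\M_s$ is a substructure of $\M_t$ whenever $s\le t$.
\end{definition}

If $\TT$ carries $b$ and $c\sqsubseteq b$, then $\TT$ carries $c$.

\begin{lemma}\label{carry}
$\TT$ does not carry $b$ iff $\TT\vdash_c\miss_b(\tau)$ for some closed $\LL(C)$ term $\tau$.
\end{lemma}
\begin{proof}
Suppose that the models $\M_t$ show that $\TT$ carries $b$, and let $\tau$ be a closed term. Choose a maximal node $t$ such that $\M_t$ satisfies ``the run $\tau$ visits $t$''. Such a node exists because the root has this property. If in $\M_t$ the run visited some $t'>t$, this $\Sigma_1$ fact would also hold in $\M_{t'}$, contrary to maximality. So $\M_t\models\lm_b\tau=t$. Hence $\M_t\models\hit_b(\tau)$, and $\TT\nvdash_c\miss_b(\tau)$.

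For the other direction, define theories $\TT_t$ by recursion from the leaves:
$$\TT_t:=\TT+\nu^{\ell(t)}+\{\pi\in\Pi_1\mid\TT_{t'}\vdash_c\pi\text{ for some child }t'\text{ of }t\}.$$
Let $\M\models\TT_t$ and let $t'$ be a child of $t$. Then $\TT_{t'}+\diag(\M)$ is consistent, since otherwise $\TT_{t'}$ would prove a $\Pi_1$ sentence of $\LL(C)$ that is false in $\M$. So $\M$ extends to a model of $\TT_{t'}$. It follows that $\TT$ carries $b$ whenever $\TT_r$ is consistent, where $r$ is the root.

Assume then that $\TT_r$ is inconsistent. Starting at the root, we choose $\Sigma_1$ sentences $\sigma_t$ with $\TT_t\vdash_c\neg\sigma_t$. Let $\sigma_r$ be $0=0$. Given $\sigma_t$, compactness provides a $\Sigma_1$ sentence $\sigma_{t'}$ for each child $t'$, such that $\TT_{t'}\vdash_c\neg\sigma_{t'}$ and
\begin{equation}\label{interp}
\TT\vdash_c\nu^{\ell(t)}\land\sigma_t\to\bigvee_{t'\text{ a child of }t}\sigma_{t'}.
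\end{equation}
By the $s$-$m$-$n$ theorem there is a closed term $\tau$ such that $\PA$ proves $t\in W_\tau\leftrightarrow\sigma_t$ for every node $t$. Reason in $\TT$, and let $t$ be the limit of $\tau$. Then $\sigma_t$ holds, and $\sigma_{t'}$ fails for each child $t'$. By \eqref{interp}, $\nu^{\ell(t)}$ is false. Thus $\TT\vdash_c\miss_b(\tau)$.
\end{proof}

\begin{theorem}[Main theorem]\label{main}
Let $\Gamma$ be a set of almost negative $\LL(C)$ sentences, let $\vec\nu$ be almost negative $\LL(C)$ sentences, and let $\phi$ be a propositional formula. The following are equivalent:
\begin{enumerate}
\item $\MA+\Gamma\vdash_i\phi(\vec\nu)$.
\item $\PA+\Gamma$ carries no member of $B(\phi)$.
\item Every tree carried by $\PA+\Gamma$ forces $\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Items 2 and 3 are equivalent by Lemma \ref{obst}. By Theorem \ref{nf} and Lemma \ref{carry}, it remains to show that
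\begin{equation}\label{ep}
\MA+\Gamma\vdash_i N_b\iff\PA+\Gamma\vdash_c\miss_b(\tau)\text{ for some closed term }\tau.
\end{equation}
From right to left this is Lemma \ref{transfer}(1). From left to right, Lemma \ref{transfer}(2) gives $m$ and $\vec c$ such that $\PA+\Gamma$ proves that $\{m\}(\vec c)$ converges and misses. Take $\tau=d(m,\vec c)$, with $d$ as in (a).
\end{proof}

\subsection{Nodes of Kripke models and realizable formulas}
Let $k$ be a node of a Kripke model of $\MA$. Let $\Gamma_k$ be the set of almost negative $\LL(\M_k)$ sentences forced at $k$, and let $\TT_k$ be the classical theory $\PA+\Gamma_k$. The first part of the next corollary is our answer to Problem \ref{p1}. The second part says which theories $\TT_k$ occur. Its proof adapts the first construction of \cite{kh}.

\begin{corollary}\label{nodes}
\begin{enumerate}
\item Let $\K\Vdash\MA$, let $k$ be a node of $\K$, and let $\vec\nu$ be almost negative $\LL(\M_k)$ sentences. Then $k\Vdash\phi(\vec\nu)$ iff every tree carried by $\TT_k$ forces $\phi$.
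\item Let $\M$ be an $\LL$ structure and $\TT$ a classical $\LL(\M)$ theory. There is a Kripke model of $\MA$ with a root $r$ such that $\M_r=\M$ and $\TT_r$ is equivalent to $\TT$ iff $\TT\vdash_c\PA+\diag(\M)$ and all $\Sigma_1$ theorems of $\TT$ are true in $\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
1. If $k\Vdash\psi$, then $k\Vdash c\rz\psi$ for some $c\in\M_k$. So by Theorem \ref{real}(1), the sentences forced at $k$ are exactly the theorems of $\MA+\Gamma_k$. Now apply Theorem \ref{main}.

2. The conditions are necessary. Atomic formulas are decidable, so $\diag(\M_r)\subseteq\Gamma_r$. A $\Sigma_1$ theorem of $\TT_r$ is forced at $r$ by Lemma \ref{transfer}(1), and so it is true in $\M_r$.

Conversely, let $\Gamma$ be the set of almost negative theorems of $\TT$. Then $\PA+\Gamma$ is equivalent to $\TT$. By Lemma \ref{transfer}(2) with a dummy variable, every almost negative theorem of $\MA+\Gamma$ is in $\Gamma$. In particular $\MA+\Gamma$ is consistent, and its atomic theorems are the atomic sentences true in $\M$.

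Suppose that $\MA+\Gamma\vdash_i\exists x\,\psi(x)$. By Theorem \ref{real}(1) and Lemma \ref{transfer}(2), $\TT$ proves that some $\{m\}(\vec c)$ converges to a realizer of $\exists x\,\psi(x)$. Convergence is $\Sigma_1$, so this computation has a value $a$ in $\M$, and $\TT\vdash_c a\rz\exists x\,\psi(x)$. Hence $\MA+\Gamma\vdash_i\psi(a')$, where $a'$ is the first component of $a$. So $\MA+\Gamma$ has the existence property over $\M$, and therefore also the disjunction property. The Henkin construction (Chapter 2 of \cite{tv}) now gives a Kripke model whose root has the structure $\M$ and forces exactly the theorems of $\MA+\Gamma$.
\end{proof}

We turn to Problem \ref{p2}. Conditions 3 and 4 below are the weakest and the strongest of the usual meanings of ``$\phi(\neg p_1,\dots,\neg p_n)$ is realizable''.

\begin{corollary}\label{neg}
For a propositional formula $\phi(p_1,\dots,p_n)$ the following are equivalent:
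\begin{enumerate}
\item $B(\phi)=\varnothing$, that is, every $n$-tree forces $\phi$.
\item $\MA\vdash_i\phi(\neg\psi_1,\dots,\neg\psi_n)$ for all $\LL$ formulas $\vec\psi$.
\item The sentence $\forall x\,\phi(\neg\psi_1(x),\dots,\neg\psi_n(x))$ is realizable for all $\LL$ formulas $\vec\psi(x)$.
\item A single number realizes $\phi(\neg\psi_1,\dots,\neg\psi_n)$ for all $\LL$ sentences $\vec\psi$.
\end{enumerate}
\end{corollary}
\begin{proof}
In $\MA$, the formula $\neg\psi$ is equivalent to $\forall y\,\neg(y\rz\psi)$, and hence to an almost negative formula. So 1 implies 2 by Theorem \ref{nf}. By Theorem \ref{real}(3), 2 implies 3. A constant function shows that 4 implies 3.

For the remaining implications we use the following choice of $\vec\psi$. Given an arithmetically definable function $u:\mathbb N\to\{0,1\}^n$, take almost negative formulas $\psi_i(x)$ that are true exactly when $u(x)_i=0$. By Theorem \ref{real}(2), $\neg\psi_i(x)$ is realizable iff it is true iff $u(x)_i=1$.

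Suppose that 1 fails, and take $b\in B(\phi)$. Let $u(x)$ be the label of $\lm_b d(x,x)$, and put $\nu_i=\neg\psi_i$. If 3 held, then $\forall x\,N_b$ would be realizable by Theorem \ref{nf}. So there would be a total function $\{z\}$ such that, for every $x$, the run $\{z\}(x)$ misses with respect to $\vec\nu(x)$. But the limit of $\{z\}(z)$ has the label $u(z)$, and $\nu^{u(z)}(z)$ is true. This is a contradiction, so 3 implies 1.

Finally suppose that 4 fails. A negated sentence is realized by all numbers or by none. So the set of realizers of $\phi(\neg\vec\psi)$ depends only on the vector $v\in\{0,1\}^n$ that records which $\neg\psi_i$ are realizable. Call this arithmetical set $X_v$. By assumption $\bigcap_vX_v=\varnothing$. Let $u(x)$ be the first $v$ such that $\{x\}(x)$ is undefined or lies outside $X_v$. A realizer $z$ of the sentence in 3 would satisfy $\{z\}(z)\in X_{u(z)}$, which is impossible. So 3 implies 4.
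\end{proof}

The lower bound in the next theorem resembles the one for model checking in inquisitive logic \cite{gc}.

\begin{theorem}\label{pspace}
The set of formulas satisfying the conditions of Corollary \ref{neg} is {\sf PSPACE}-complete.
\end{theorem}
\begin{proof}
Obstacles have polynomial size. The definition of $B$ therefore decides $b\in B(\phi)$ by a recursion of depth at most $|\phi|$, with polynomial space at each level. This gives the upper bound.

For the lower bound, use $2m$ variables $p_1,q_1,\dots,p_m,q_m$. Let $A$ be their disjunction. Let $\chi$ be the conjunction of $\neg\neg A\to A$ and of all $\neg(a\land a')$, where $a$ and $a'$ are distinct variables. For a tree $c$, let $O(c)$ be the set of variables that are true at no node of $c$. So $c\Vdash\neg a$ iff $a\in O(c)$.

Suppose $c\Vdash\chi$. At most one variable is true at each node. If two different variables are true somewhere in $c$, then none is true at the root, since otherwise a two-node chain would refute $\neg\neg A\to A$. Using single nodes and stars over the root, we see that every superset of $O(c)$ has the form $O(c')$ with $c'\sqsubseteq c$. The only possible exception is the set of all variables.

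Consider formulas $\theta$ built from the formulas $\neg a$ by $\land$, $\lor$ and $\to$. Evaluate them in the Kripke model of all sets of variables, ordered by inclusion, where $\neg a$ is read as an atom true at the sets containing $a$. The set of all variables forces every such $\theta$. So by induction, a tree $c\Vdash\chi$ forces $\theta$ iff $O(c)$ does. The star with an all-false root and one leaf for each variable forces $\chi$, and its set $O$ is empty. Hence
$$\chi\land\theta\to\bigvee_a\neg a\ \text{ has an obstacle}\iff\varnothing\Vdash\theta.$$

It remains to encode a quantified Boolean sentence with variables $x_1,\dots,x_m$ by such a $\theta$. Say that a set has \emph{level} $i$ if it contains exactly one of $p_j,q_j$ for each $j\le i$, and nothing else. It represents the assignment in which $x_j$ is true iff $p_j$ is in the set. Put
$$\delta_j=\neg p_j\lor\neg q_j,\qquad\beta_i=\bigvee_{j>i}\delta_j\lor\bigvee_{j\le i}(\neg p_j\land\neg q_j).$$
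The formula $\beta_i$ fails at each set of level $i$ and holds at all its proper supersets. So a set of level $i$ forces $\theta\to\beta_i$ iff it does not force $\theta$. A set of level $i-1$ forces $\delta_i\to\beta_i\lor\theta$ iff both of its supersets of level $i$ force $\theta$. These two operations express negation and $\forall x_i$, and each adds only $O(m)$ connectives. The matrix, in negation normal form, is expressed at level $m$ by writing $\neg p_j$ for $x_j$ and $\neg q_j$ for its negation.
\end{proof}

\section{On the provability logic of $\MA$}
We use a modal language with two kinds of variables, \emph{ordinary} ones and \emph{$\Sigma_1$-variables}. An \emph{interpretation} $*$ assigns almost negative $\LL$ sentences to the ordinary variables and $\Sigma_1$ sentences to the $\Sigma_1$-variables. It commutes with the connectives, and $(\Box\psi)^*=\pr_\MA(\gn{\psi^*})$. A modal formula $\phi$ is \emph{valid} if $\MA\vdash_i\phi^*$ for every interpretation. The valid formulas that contain only $\Sigma_1$-variables form the \emph{$\Sigma_1$-provability logic} of $\MA$.

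Each modal formula $\psi$ is a propositional combination $\psi^\circ$ of variables and boxed formulas. We call these the \emph{atoms} of $\psi$. Their interpretations are almost negative. For $b\in B(\psi^\circ)$, we form $\miss_b$ with respect to the interpretations of the atoms of $\psi$, and we define the $\Sigma_1$ sentence
$$\rf_{\psi,b}:=\exists e\,\pr(\gn{\miss_b(\dot e)}).$$

\begin{lemma}\label{formal}
$\PA\vdash_c(\Box\psi)^*\leftrightarrow\bigwedge_{b\in B(\psi^\circ)}\rf_{\psi,b}$.
\end{lemma}
\begin{proof}
By Theorem \ref{nf}, $(\Box\psi)^*$ is provably equivalent to $\bigwedge_b\pr_\MA(\gn{N_b})$. By the last sentence of Lemma \ref{transfer}, the proof of \eqref{ep} can be carried out in $\PA$ when $\Gamma$ and $C$ are empty. Note that it does not require the computation $\{m\}$ to converge in fact, because $d$ is primitive recursive.
\end{proof}

\begin{definition}
A \emph{marked model} is a tree $F$ with a set of marked edges and a classical valuation of the variables at each node. The $\Sigma_1$-variables must persist upwards. Let $R[w]$ be the set of nodes $x>w$ such that the path from $w$ to $x$ contains a marked edge.

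Truth values of boxed formulas are defined by induction. Let $F^\psi_x$ be the subtree with root $x$, labelled by the truth values of the atoms of $\psi$. Then
$$\Box\psi\text{ is true at }w\iff F^\psi_x\Vdash\psi^\circ\text{ for all }x\in R[w].$$
The model \emph{refutes} $\phi$ if $F^\phi_r\nVdash\phi^\circ$, where $r$ is the root.
\end{definition}

The set $R[w]$ is upward closed and does not contain $w$. If $w\le w'$, then $R[w']\subseteq R[w]$.

For $\M\models\PA$ we use the classical version of the theory from the second construction of \cite{kh}:
$$\ext(\M):=\{\theta(\vec a)\mid\vec a\in\M,\ \M\models\pr(\gn{\theta(\dot a_1,\dots,\dot a_j)})\}.$$
By the derivability conditions and provable $\Sigma_1$-completeness, this set is closed under classical consequence and contains $\PA+\diag(\M)$. We regard its models as extensions of $\M$.

\begin{lemma}\label{lob}
If $\M\models\PA+\neg\rf_{\psi,b}$, then $\ext(\M)+\rf_{\psi,b}$ carries $b$.
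\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{carry}, this theory proves $\miss_b(\tau)$ for some closed term $\tau$. Let $e\in\M$ be the value of $\tau$. Then $\M\models\pr(\gn{\rf_{\psi,b}\to\miss_b(\dot e)})$. Now $\PA$ proves $\forall x(\pr(\gn{\miss_b(\dot x)})\to\rf_{\psi,b})$. So L\"ob's theorem, applied inside $\M$, gives $\M\models\pr(\gn{\miss_b(\dot e)})$. This contradicts $\M\models\neg\rf_{\psi,b}$.
\end{proof}

Fix a modal formula $\phi$. Let $m$ be the number of pairs $(\psi,b)$ such that $\Box\psi$ is a subformula of $\phi$ and $b\in B(\psi^\circ)$.

\begin{lemma}\label{small}
If $\phi$ is not valid, then it is refuted by a marked model with at most $|\phi|(m|\phi|+1)^m$ nodes.
\end{lemma}
\begin{proof}
Let $\MA\nvdash_i\phi^*$. By Theorem \ref{main}, $\PA$ carries some $b_0\in B(\phi^\circ)$. Start with the corresponding tree of models, and leave its edges unmarked.

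Consider a node $w$, with model $\M_w$, and one of the $m$ pairs $(\psi,b)$ with $\M_w\models\neg\rf_{\psi,b}$. Take the tree of models given by Lemma \ref{lob}, and join its root to $w$ by a marked edge. Do this for all such nodes and pairs, and repeat the step for the new nodes. The sentences $\rf_{\psi,b}$ are $\Sigma_1$, so more of them are true in each attached model than in $\M_w$. Hence the construction stops after at most $m$ rounds, and the resulting tree $F$ has the stated size.

Let a variable $p$ be true at $w$ iff $\M_w\models p^*$. The $\Sigma_1$-variables then persist. We show by induction that, for each subformula $\Box\psi$ of $\phi$,
$$\Box\psi\text{ is true at }w\iff\M_w\models(\Box\psi)^*.$$

If $\M_w\not\models(\Box\psi)^*$, then by Lemma \ref{formal} some $b\in B(\psi^\circ)$ was attached to $w$. Its root $x$ lies in $R[w]$, and $b\sqsubseteq F^\psi_x$ by the induction hypothesis. So $\Box\psi$ is false at $w$.

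Suppose that $\M_w\models(\Box\psi)^*$, and let $b\in B(\psi^\circ)$. By Lemma \ref{formal} there is $e\in\M_w$ with $\M_w\models\pr(\gn{\miss_b(\dot e)})$. This $\Sigma_1$ fact holds in $\M_{w'}$ for all $w'\ge w$. Every $y\in R[w]$ belongs to a tree attached to some $w'\ge w$, namely by the last marked edge on the path from $w$ to $y$. So $\M_y\models\ext(\M_{w'})$, and hence $\M_y\models\miss_b(e)$. If $b\sqsubseteq F_x^\psi$ for some $x\in R[w]$, then by the induction hypothesis $\PA+\miss_b(e)$ carries $b$, where $e$ is treated as a constant. This contradicts Lemma \ref{carry}. By Lemma \ref{obst}, $\Box\psi$ is true at $w$.

It follows that $b_0\sqsubseteq F^\phi_r$, so $F$ refutes $\phi$.
\end{proof}

For the converse we modify Solovay's function \cite{so}. Between its jumps, our function follows a run that provably avoids the limit of the function.

\begin{lemma}\label{solovay}
If a marked model $F$ refutes $\phi$, then $\phi$ is not valid.
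\end{lemma}
\begin{proof}
Add a node $0$ below the root $r$, joined to it by a marked edge. Then $R[0]=F$. Let all variables be false at $0$. By the recursion theorem we define a primitive recursive function $h:\mathbb N\to F\cup\{0\}$ that refers to the following formulas:
\begin{align*}
\lambda_y&:=\exists s(h(s)=y)\land\neg\exists s(h(s)>y),\\
\esc_x(e)&:=\bigwedge_{y\ge x}(\lm_{F_x}e=y\to\neg\lambda_y).
\end{align*}
Put $h(0)=0$. At stage $s+1$ there are two cases.
\begin{itemize}
\item Suppose there are $x\in R[h(s)]$ and $e\le s$ such that $\esc_x(\bar e)$ has a $\PA$-proof with code at most $s$. Take the first such pair. Then $h$ \emph{jumps}: put $h(s+1)=x$ and start the run $e$ in $F_x$.
\item Otherwise, perform one more step of the run started at the last jump, and let $h(s+1)$ be its position. If there has been no jump, put $h(s+1)=0$.
\end{itemize}
$\PA$ proves that $h$ only moves upwards, and hence that exactly one $\lambda_y$ holds.

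\begin{claim}\label{cl}
\begin{enumerate}
\item If $x\in R[w]$, then $\PA\vdash_c\lambda_w\to\neg\exists e\,\pr(\gn{\esc_x(\dot e)})$.
\item If $w\ne0$, then $\PA\vdash_c\lambda_w\to\pr(\gn{\bigvee_{y\in R[w]}\lambda_y})$.
\item $\mathbb N\models\lambda_0$.
\end{enumerate}
\end{claim}

Part 1 holds because such a proof would eventually make $h$ jump away from $w$.

For part 2, reason in $\PA$. Take $s$ with $h(s)=w$, and let $(x,e)$ be the pair chosen at the last jump up to stage $s$. Then $\esc_x(\bar e)$ is provable. By $\Sigma_1$-completeness, so is the description of the stages up to $s$. These statements provably imply that there is a later jump, since otherwise $h$ would have the limit $\lm_{F_x}e$, contrary to $\esc_x(\bar e)$. That jump goes from some $w'\ge w$ into $R[w']\subseteq R[w]$. As $R[w]$ is upward closed, the limit of $h$ provably lies in $R[w]$.

Part 3 follows from part 2, the soundness of $\PA$, and $w\notin R[w]$. This proves the claim.

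For an ordinary variable $p$, let $p^*$ be the conjunction of the sentences $\neg\lambda_y$ such that $p$ is false at $y$. For a $\Sigma_1$-variable $p$, let $p^*$ say that $h$ visits a node at which $p$ is true. This is an interpretation. We show by induction that, for every $w\in F$ and every variable or boxed subformula $q$ of $\phi$,
\begin{equation}\label{truth}
\PA\vdash_c\lambda_w\to q^*\ \text{ if $q$ is true at $w$},\qquad\PA\vdash_c\lambda_w\to\neg q^*\ \text{ otherwise}.
\end{equation}
This is clear for variables. Let $q=\Box\psi$.

Suppose that $q$ is true at $w$, and let $b\in B(\psi^\circ)$. We claim that the theory $\TT=\PA+\bigvee_{y\in R[w]}\lambda_y$ does not carry $b$. If the models $\M_t$ showed that it does, let $f(t)$ be the node $y$ with $\M_t\models\lambda_y$. The map $f$ preserves $\le$, because ``$h$ visits $y$'' is $\Sigma_1$. It preserves labels by the induction hypothesis. So $b\sqsubseteq F^\psi_x$, where $x\in R[w]$ is the image of the root, and this contradicts the truth of $q$ at $w$. By Lemma \ref{carry}, $\TT\vdash_c\miss_b(\bar e)$ for some number $e$. Claim \ref{cl}(2) now gives $\PA\vdash_c\lambda_w\to\rf_{\psi,b}$. As $b$ was arbitrary, Lemma \ref{formal} gives $\PA\vdash_c\lambda_w\to q^*$.

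Suppose that $q$ is false at $w$. Then there are $x\in R[w]$, $b\in B(\psi^\circ)$, and a map $f$ witnessing $b\sqsubseteq F^\psi_x$. By the induction hypothesis, $\PA\vdash_c\lambda_{f(t)}\to\nu^{\ell(t)}$ for all $t\in b$, where $\vec\nu$ interprets the atoms of $\psi$. Together with (b), this gives
\begin{equation}\label{push}
\PA\vdash_c\forall e\bigl(\miss_b(e)\to\esc_x(f_*e)\bigr).
\end{equation}
By Claim \ref{cl}(1), $\PA\vdash_c\lambda_w\to\neg\rf_{\psi,b}$. So $\PA\vdash_c\lambda_w\to\neg q^*$, and \eqref{truth} is proved.

Since $F$ refutes $\phi$, some $b\in B(\phi^\circ)$ satisfies $b\sqsubseteq F^\phi_r$. By \eqref{truth}, the argument for \eqref{push} applies to this $b$ with $x=r$. If $\MA\vdash_i\phi^*$, then by Theorem \ref{nf} and \eqref{ep}, $\PA\vdash_c\miss_b(\bar e)$ for some $e$. Hence $\PA\vdash_c\esc_r(\bar e')$ for some $e'$. As $r\in R[0]$, this contradicts parts 1 and 3 of Claim \ref{cl}.
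\end{proof}

\begin{theorem}\label{pl}
A modal formula is valid iff no marked model refutes it, and validity is decidable. In particular, the $\Sigma_1$-provability logic of $\MA$ is decidable, and so is its provability logic for almost negative substitutions.
\end{theorem}
\begin{proof}
The equivalence follows from Lemmas \ref{small} and \ref{solovay}. The bound in Lemma \ref{small} is computable from $\phi$. Whether a given marked model refutes $\phi$ is decidable by Lemma \ref{obst}.
\end{proof}

\begin{corollary}
Let $\phi(p_1,\dots,p_n)$ be a propositional formula.
\begin{enumerate}
\item $\MA\vdash_i\phi(\neg\psi_1,\dots,\neg\psi_n)$ for all sentences $\vec\psi$ iff $B(\phi)=\varnothing$.
\item $\MA\vdash_i\phi(\vec\sigma)$ for all $\Sigma_1$ sentences $\vec\sigma$ iff $\phi$ is forced by every $n$-tree whose labels are coordinatewise nondecreasing along branches.
\end{enumerate}
\end{corollary}
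\begin{proof}
Apply Theorem \ref{pl} to formulas without $\Box$. For part 1, recall that in $\MA$ the negated sentences and the almost negative sentences are the same up to equivalence.
\end{proof}

\section{Concluding remarks and open problems}
The structure $\M_k$ at a node of a Kripke model of $\MA$ can be far from a model of $\PA$. Corollary \ref{nodes} shows that forcing at $k$, for the sentences considered here, is still governed by finite locally $\PA$ trees above $\M_k$. These trees are not themselves Kripke models of $\MA$. Each of them is a single node of the Kripke model in Section 2.3.

Our method depends on the restriction to almost negative substitutions. For an arbitrary formula, the induction in Theorem \ref{nf} has no finite set of obstacles to start from. In the analogous case of finite problems, the passage from negated to arbitrary variables leads from inquisitive logic, which is decidable, to Medvedev's logic, which is not \cite{ak}. So our decidability results should not be taken as evidence about the unrestricted problems.

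Our characterizations are semantic, which suggests the following question.
\begin{problem}
Is there a natural axiomatization of the $\Sigma_1$-provability logic of $\MA$?
\end{problem}

Markov's principle is needed for Lemma \ref{transfer}(1), and through it for Lemma \ref{key}(4). So our proof does not cover the theory used in the first construction of \cite{kh}.
\begin{problem}
Is there an analogue of Theorem \ref{main} for $\HA+\ect$?
\end{problem}

\end{document}
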